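\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times,cite}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qc}{\mathcal{Q}_{\mathrm{c}}}
\newcommand{\Qap}{\mathcal{Q}_{\mathrm{ap}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wd}{\mathcal{W}_{\mathrm{dyn}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{On the Approach to Generalized Gibbs Ensembles for Quantum Lattice Systems with Translation-Invariant Dynamics}
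\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a late-time state of a translation-invariant quantum spin dynamics is a generalized Gibbs ensemble as soon as it is an equilibrium state of some absolutely summable interaction generating a dynamics. Jak\v{s}i\'{c}, Pillet and Szczepanek obtained this under decay assumptions, and in general from conjectures on surface energies and relative entropy. We give counterexamples to those conjectures and show that none of them is needed. We also answer their question on the specific entropy: every automorphism commuting with translations conserves it. We then require equilibrium only of the ergodic components of a state, as Bru, de Siqueira Pedra and Yamaguti Miada did for mean-field models. The potentials of these components turn out to move almost periodically. This yields the time-dependent generalized Gibbs ensemble and an exact criterion for the increase of entropy. \bigskip

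\noindent \textbf{Keywords:} Approach to equilibrium, quantum spin systems, KMS, ergodic decomposition, generalized Gibbs ensembles.\bigskip

\noindent \textbf{AMS Subject Classification:} 82C10, 82B10, 82B20, 46L55
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An isolated macroscopic quantum system is expected to relax to the state of largest entropy that its conservation laws allow. This is a thermal state if the energy is the only conserved quantity, and a generalized Gibbs ensemble otherwise \cite{Rigol}. Consider an infinite spin system on $\mathbb{Z}^{d}$, with a translation-invariant initial state $\omega$ and a dynamics $\tau$. Its late-time states are the weak$^{\ast}$ limit points $\omega_{+}$ of the time averages of $\omega\circ\tau_{t}$, called \emph{dynamical steady states}. The expectation then splits into two questions. The first is whether $\omega_{+}$ is an equilibrium state of some interaction. This property, known as \emph{restoration of locality}, depends on the model and can fail. The second is whether restoration of locality forces $\omega_{+}$ to be the ensemble predicted by the conservation laws. The present paper answers the second question.

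In 1967, Ruelle \cite{Ruelle} raised the question of whether the specific entropy increases in the limit of large times. At finite times it is constant for exponentially decaying interactions, as Lanford and Robinson proved in 1968 \cite{LR}. For classical particles, Gurevich and Suhov related stationary Gibbs measures to first integrals in a series of papers starting with \cite{GS}. For quantum spins, Doyon \cite{Doyon} related generalized Gibbs ensembles to pseudolocal charges, under clustering assumptions. It was later proposed that extensive observables which oscillate in time, the \emph{dynamical symmetries}, must be added to the constraints. This gives a time-dependent ensemble \cite{MBJ,Buca}.

A general theory was initiated by Jak\v{s}i\'{c}, Pillet and Tauber \cite{JPT} and developed in 2026 by Jak\v{s}i\'{c}, Pillet and Szczepanek \cite{JPS,JPS2}. It is designed for the class $\Wd$ of absolutely summable interactions that generate a $C^{\ast}$-dynamics. Its central statement is the following:

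\begin{quote}
$(\ast)$ If $\tau$ is generated by $\Phi\in\Wd$ and $\omega_{+}$ is an equilibrium state of $\Psi\in\Wd$, then the specific energy of $\Psi$ is a constant of motion.
\end{quote}

\noindent These authors prove $(\ast)$ when $\Phi$ and $\Psi$ decay polynomially in the diameter, with orders larger than $2d$ and $d$, respectively. In general they assume that $\tau$ conserves the specific entropy, and leave open for which $\Phi\in\Wd$ this is true. They then derive $(\ast)$ from either of two conjectures \cite[Section 1]{JPS}. The first one, (SD), asks that the dynamics of $\Psi$, conjugated by $\tau_{t}$ for small $t$, be generated by local Hamiltonians with well-defined and sub-extensive surface energies. The second one has two parts: the specific relative entropy with respect to an equilibrium state equals the free energy excess (R), and it is conserved when both states evolve (SE). Their variational principle for $\omega_{+}$ uses (R) in either case. Shortly afterwards, Pettinari \cite{Pettinari} disproved the weak Gibbs property, the known sufficient condition for (R), and Wesle \cite{Wesle} disproved (R) itself for a nearest-neighbor interaction.

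Our approach comes from a different subject. In 2021, Bru, de Siqueira Pedra and Yamaguti Miada \cite{BPM} extended the equivalence of the KMS condition and the variational principle to mean-field models. Such models have no dynamics on the quasi-local algebra. They therefore impose the KMS condition \emph{fiberwise}, that is, on each ergodic component of a state, with an interaction that depends on the component. They then identify the dynamics with the modular group of the state. We use both ideas, through two observations.\medskip

\noindent \textbf{Observation 1:} A KMS state determines its dynamics, by modular theory. Hence, if an equilibrium state of $\Psi$ is stationary for $\tau$, the two dynamics commute. To obtain $(\ast)$, one would like the state to determine the \emph{specific energy} as well, by a formula that is covariant under automorphisms.\medskip

\noindent \textbf{Observation 2:} A dynamical steady state can fail to be an equilibrium state although all its ergodic components are equilibrium states. This already happens for free spins precessing in a field (Remark \ref{precession}). Restoration of locality should thus be understood fiberwise.\medskip

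\noindent Three difficulties stand in the way.\medskip

\noindent \textbf{Problem (a):} Summable interactions are not stable under the dynamics. In Theorem \ref{thm SD}, the generator of a conjugated dynamics is not even defined on all local observables. This contradicts (SD) in the form described above.\medskip

\noindent \textbf{Problem (b):} The specific relative entropy is not covariant. In Theorem \ref{thm SE}, it is positive at time zero and vanishes at all other times. This disproves (SE).\medskip

\noindent \textbf{Problem (c):} The dynamics moves the ergodic components of a stationary state. The fiberwise version of $(\ast)$ is therefore false, and it is not obvious what should replace it.\medskip

Problems (a) and (b) come from restricting states and Hamiltonians to finite boxes. We avoid this by using Araki's relative entropy on the whole algebra. It defines a \emph{relative pressure}, which depends on the state alone and is manifestly covariant. For equilibrium states the relative pressure can be computed, and it encodes the specific energy. This gives the first main result.

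\begin{theorem}
Let $\tau$ be any strongly continuous dynamics commuting with translations. Then $\tau$ conserves the specific entropy, and $(\ast)$ holds for every $\Psi\in\Wd$. A dynamical steady state that is an equilibrium state of such a $\Psi$ maximizes the specific entropy, given the initial values of all constants of motion.
\end{theorem}

\noindent See Theorems \ref{thm cov}, \ref{thm stat} and \ref{thm GGE}. The last of these also contains the variational principle of \cite{JPS}, without (R).

We call a state \emph{Gibbsian} when its relative pressure has the same form as for equilibrium states (Definition \ref{def G}). Such a state has a well-defined \emph{potential}, which is its specific energy up to a constant. The dynamics acts on potentials by isometries, and this solves Problem (c):

\begin{theorem}
Almost every Gibbsian ergodic component of a stationary state has an almost periodic potential, i.e., a uniform limit of sums of constants of motion and dynamical symmetries.
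\end{theorem}

\noindent This is Theorem \ref{thm fiber}. Now let $s$ be the specific entropy, and let $s_{\mathrm{ap}}(\omega)$ be its largest value among the states that agree with $\omega$ on all constants of motion and dynamical symmetries. Theorem \ref{thm tGGE} gives the following answer to Ruelle's question.

\begin{corollary}
One always has $s(\omega)\leq s(\omega_{+})\leq s_{\mathrm{ap}}(\omega)$. If the limiting distribution of the trajectory gives positive mass to Gibbsian states, then $s(\omega_{+})>s(\omega)$ iff $s(\omega)<s_{\mathrm{ap}}(\omega)$. If it gives them full mass, then $s(\omega_{+})=s_{\mathrm{ap}}(\omega)$.
\end{corollary}

\noindent As an application, take the Ising chain in a tilted field. Any stationary state whose ergodic components are equilibrium states of finite-range interactions is a mixture of thermal states (Corollary \ref{cor Ising}).

Some ingredients have precursors. Perturbed functionals were used to define free energies in \cite{PRV} for product states, and a version based on restricted states was studied in \cite{HP}. The invariance of the pressure under isomorphisms belongs to the theory of dynamical entropy \cite{NS}. Proposition \ref{prop Gibbs} is a form of the Gibbs condition of Araki and Ion \cite{AI}. The packing argument in the proof of Theorem \ref{thm fiber} is classical in ergodic theory.

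Section \ref{sec frame} fixes the setting. Section \ref{sec short} recalls the equilibrium theory of summable interactions and contains the two counterexamples. Section \ref{sec G} introduces Gibbsian states, and Section \ref{sec main} proves the main results.

\begin{remark}[Restoration of locality]\mbox{ }\newline
We do not prove restoration of locality for any model. It remains a hypothesis, and our results identify the late-time state once it holds. Theorem \ref{thm cov}, Corollary \ref{cor energy} and the entropy bounds of Theorem \ref{thm tGGE} (i) do not use it.
\end{remark}

\begin{remark}[Inverse temperature]\mbox{ }\newline
The inverse temperature is absorbed in the interaction. A thermal state of $\Phi$ is thus an equilibrium state of $\beta\Phi$ for some $\beta\in\R$.
\end{remark}

\section{Algebraic Formulation of Quantum Spin Systems\label{sec frame}}

\subsection{Observables and States}

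\subsubsection{The Quasi-Local Algebra}

Fix integers $d\geq1$ and $q\geq2$. For finite $\Lambda\subseteq\mathbb{Z}^{d}$, let $\U_{\Lambda}$ be the tensor product over $\Lambda$ of copies of the $q\times q$ matrices. The union of these algebras is $\U_{0}$, its $C^{\ast}$-completion is $\U$, and $\U^{\R}$ is the self-adjoint part of $\U$. The algebra $\U$ is simple and separable, with a unique tracial state $\tr$. We write $\Tr$ for the usual trace of matrices and $\Lambda_{L}\doteq\{-L,\ldots,L\}^{d}$.

Translations act by automorphisms $\alpha_{x}$, $x\in\mathbb{Z}^{d}$. An automorphism of $\U$ is \emph{covariant} if it commutes with all $\alpha_{x}$. A \emph{covariant dynamics} is a strongly continuous group $(\tau_{t})_{t\in\R}$ of covariant automorphisms.

\subsubsection{Translation-Invariant States}

Let $E$ be the set of states on $\U$ and $E_{1}$ the subset of translation-invariant ones. Both are convex, compact and metrizable for the weak$^{\ast}$ topology. The restriction of $\rho\in E$ to $\U_{\Lambda}$ is $\rho_{\Lambda}$. Each $\rho\in E_{1}$ is the barycenter of a unique probability measure $\mu_{\rho}$ carried by the extreme, or \emph{ergodic}, points of $E_{1}$ \cite[Section 4.3]{BR1}. We call $\mu_{\rho}$ the ergodic decomposition of $\rho$.

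\subsection{Thermodynamic Functionals}

\subsubsection{Densities, Entropy and Pressure}

For $a\in\U$, let $e_{a}(\rho)\doteq\rho(a)$, $\rho\in E_{1}$. The space $\Q$ of \emph{densities} is the closure of $\{e_{a}:a\in\U^{\R}\}$ in the supremum norm. It is a separable real Banach space of continuous affine functions on $E_{1}$. A covariant automorphism $\gamma$ acts on it by the linear isometry
\begin{equation*}
(\gamma u)(\rho)\doteq u(\rho\circ\gamma)\ ,\qquad\text{so that}\qquad\gamma e_{a}=e_{\gamma(a)}\ .
\end{equation*}

The specific entropy $s(\rho)$ of $\rho\in E_{1}$ is the limit of the von Neumann entropy of $\rho_{\Lambda_{L}}$ divided by $|\Lambda_{L}|$. It is affine and upper semi-continuous, with values in $[0,\ln q]$ \cite[Section 6.2.4]{BR2}. In particular, if $\rho$ is the barycenter of a probability measure $m$ on $E_{1}$, then
\begin{equation}
s(\rho)=\int_{E_{1}}s(\nu)\,m(\dd\nu)\ .\label{bary}
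\end{equation}
The pressure and the set of equilibrium states of $u\in\Q$ are
\begin{equation*}
\PP(u)\doteq\max_{\rho\in E_{1}}\{s(\rho)-u(\rho)\}\ ,\qquad M_{u}\doteq\{\rho\in E_{1}:s(\rho)-u(\rho)=\PP(u)\}\ .
\end{equation*}
The function $\PP$ is $1$-Lipschitz and $M_{u}$ is a non-empty closed face of $E_{1}$. By convex duality,
\begin{equation}
s(\rho)=\inf_{u\in\Q}\{\PP(u)+u(\rho)\}\ ,\qquad\rho\in E_{1}\ .\label{dual}
\end{equation}

\subsubsection{Relative Entropy}

For two states of a matrix algebra, with density matrices $D$ and $D'$, the relative entropy is $\Tr\,D(\ln D-\ln D')$. For $\sigma,\omega\in E$ we set
\begin{equation*}
S(\sigma|\omega)\doteq\sup_{L}S(\sigma_{\Lambda_{L}}|\omega_{\Lambda_{L}})\in[0,\infty]\ .
\end{equation*}
This coincides with Araki's relative entropy \cite{ArakiRE}, see \cite[Chapter 5]{OP}. It is jointly lower semi-continuous.

\begin{lemma}[Invariance of the relative entropy]\label{lem S}\mbox{ }\newline
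For every automorphism $\gamma$ of $\U$, $S(\sigma\circ\gamma|\omega\circ\gamma)=S(\sigma|\omega)$.
\end{lemma}

\begin{proof}
Let $\pi_{L}$ be the trace-preserving conditional expectation onto $\U_{\Lambda_{L}}$. For finite $\Lambda$, the map $\pi_{L}\circ\gamma:\U_{\Lambda}\rightarrow\U_{\Lambda_{L}}$ is unital and completely positive. By monotonicity of the relative entropy,
\begin{equation*}
S\big((\sigma\circ\pi_{L}\circ\gamma)_{\Lambda}\,|\,(\omega\circ\pi_{L}\circ\gamma)_{\Lambda}\big)\leq S(\sigma|\omega)\ .
\end{equation*}
Since $\pi_{L}$ converges strongly to the identity, lower semi-continuity gives $S(\sigma\circ\gamma|\omega\circ\gamma)\leq S(\sigma|\omega)$. The same argument for $\gamma^{-1}$ gives the reverse inequality.
\end{proof}

\section{Infinite Volume Short-Range Models\label{sec short}}

\subsection{Absolutely Summable Interactions}

An interaction $\Phi$ assigns a self-adjoint $\Phi_{\Lambda}\in\U_{\Lambda}$ to each finite non-empty $\Lambda\subseteq\mathbb{Z}^{d}$, with $\Phi_{\Lambda+x}=\alpha_{x}(\Phi_{\Lambda})$. It belongs to $\W$ if $\Vert\Phi\Vert\doteq\sum_{\Lambda\ni0}\Vert\Phi_{\Lambda}\Vert<\infty$. In this case, let
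\begin{equation*}
\mathfrak{e}_{\Phi}\doteq\sum_{\Lambda\ni0}\frac{\Phi_{\Lambda}}{|\Lambda|}\ ,\qquad U_{L}^{\Phi}\doteq\sum_{\Lambda\subseteq\Lambda_{L}}\Phi_{\Lambda}\ ,\qquad W_{L}^{\Phi}\doteq\sum_{\Lambda\cap\Lambda_{L}\neq\emptyset,\ \Lambda\nsubseteq\Lambda_{L}}\Phi_{\Lambda}\ .
\end{equation*}
The specific energy is $e_{\Phi}\doteq e_{\mathfrak{e}_{\Phi}}\in\Q$, and we write $M_{\Phi}\doteq M_{e_{\Phi}}$. The local Gibbs state $g_{L}^{\Phi}$ on $\U_{\Lambda_{L}}$ has density matrix proportional to $\exp(-U_{L}^{\Phi})$. For $\rho\in E_{1}$ and $L\rightarrow\infty$, one has \cite{BR2,Israel}
\begin{equation}
\frac{\Vert W_{L}^{\Phi}\Vert}{|\Lambda_{L}|}\rightarrow0\ ,\qquad\frac{\rho(U_{L}^{\Phi})}{|\Lambda_{L}|}\rightarrow e_{\Phi}(\rho)\ ,\qquad\frac{\ln\Tr\,\ee^{-U_{L}^{\Phi}}}{|\Lambda_{L}|}\rightarrow\PP(e_{\Phi})\ .\label{limits}
\end{equation}

Each $\Phi\in\W$ defines a derivation $\delta^{\Phi}(A)\doteq i\sum_{\Lambda}[\Phi_{\Lambda},A]$ on $\U_{0}$. We write $\Phi\in\Wd$ if its closure generates a strongly continuous group $\tau^{\Phi}$ of automorphisms, which is then a covariant dynamics. The class $\Wd$ is our notation for $\mathcal{B}_{\mathrm{sd}}$ of \cite{JPS}. Finite-range interactions belong to $\Wd$, and local elements are analytic for their dynamics \cite[Theorem 6.2.4]{BR2}.

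\subsection{Equilibrium States as KMS States}

All KMS states below are at inverse temperature one. We use two known theorems. The first goes back to \cite{LR,Araki}. For interactions in $\Wd$ it is contained in the work of Araki and Moriya \cite{AM}, whose proofs cover spin systems.

\begin{theorem}[Variational principle and KMS condition]\label{thm KMS}\mbox{ }\newline
For $\Psi\in\Wd$, $M_{\Psi}$ is the set of translation-invariant $\tau^{\Psi}$-KMS states.
\end{theorem}

\noindent The second is Araki's perturbation theory. See \cite{ArakiRE}, \cite[Section 5.4.1]{BR2} and \cite{DJP}.

\begin{theorem}[Perturbation of KMS states]\label{thm pert}\mbox{ }\newline
Let $\omega$ be a KMS state of a strongly continuous dynamics with generator $\delta$, and let $V\in\U^{\R}$. There are a KMS state $\omega^{V}$ of the dynamics generated by $\delta+i[V,\cdot]$ and a real number $c_{V}$, $|c_{V}|\leq\Vert V\Vert$, such that
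\begin{equation*}
S(\sigma|\omega^{V})=S(\sigma|\omega)+\sigma(V)+c_{V}\ ,\qquad\sigma\in E\ .
\end{equation*}
\end{theorem}

\noindent Together they determine the entropy cost of prescribing an equilibrium state in a box.

\begin{proposition}[Cost of a local modification]\label{prop Gibbs}\mbox{ }\newline
Let $\Psi\in\Wd$ and $\omega\in M_{\Psi}$. For every $L$ and every state $\varrho$ on $\U_{\Lambda_{L}}$,
\begin{equation*}
\Big|\inf\{S(\sigma|\omega):\sigma\in E,\ \sigma_{\Lambda_{L}}=\varrho\}-S(\varrho|g_{L}^{\Psi})\Big|\leq2\Vert W_{L}^{\Psi}\Vert\ .
\end{equation*}
\end{proposition}

\begin{proof}
Apply Theorems \ref{thm KMS} and \ref{thm pert} with $V=-W_{L}^{\Psi}$. On $\U_{\Lambda_{L}}$ the perturbed generator equals $i[U_{L}^{\Psi},\cdot]$. If $C\geq0$ commutes with $\U_{\Lambda_{L}}$, the positive functional $A\mapsto\omega^{V}(AC)$ on $\U_{\Lambda_{L}}$ thus satisfies the KMS condition for $U_{L}^{\Psi}$, and is proportional to $g_{L}^{\Psi}$. Hence $\omega^{V}=g_{L}^{\Psi}\otimes\tilde{\omega}$ for some state $\tilde{\omega}$ on the complement of $\Lambda_{L}$.

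If $\sigma_{\Lambda_{L}}=\varrho$, then $S(\sigma|\omega^{V})\geq S(\varrho|g_{L}^{\Psi})$, with equality for $\sigma=\varrho\otimes\tilde{\omega}$. Finally, $S(\sigma|\omega^{V})$ and $S(\sigma|\omega)$ are both infinite or differ by at most $2\Vert V\Vert$.
\end{proof}

\subsection{Conjugated Dynamics and Specific Relative Entropy}

This subsection justifies Problems (a) and (b). Take $d=1$ and $q=2$. Let $X_{x},Z_{x}$ be Pauli matrices at the site $x$, and $X_{B}\doteq\prod_{x\in B}X_{x}$. Fix $h>0$ and positive numbers $J_{k}$, $k\geq1$, with $\sum_{k}4^{k}J_{k}<\infty$. Define $\Psi,\Phi\in\W$ by
\begin{equation}
\Psi_{\{x\}}\doteq-hZ_{x}\ ,\qquad\Phi_{B}\doteq J_{k}X_{B}\quad\text{for}\quad B=\{y-4^{k},\ldots,y\}\ ,\label{example}
\end{equation}
all other terms being zero. For finite $\Lambda$, let $K_{\Lambda}\doteq\sum_{B\cap\Lambda\neq\emptyset}\Phi_{B}$.

\begin{lemma}[Dynamics of the commuting interaction]\label{lem comm}\mbox{ }\newline
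$\Phi\in\Wd$, and $\tau_{t}^{\Phi}(A)=\ee^{itK_{\Lambda}}A\ee^{-itK_{\Lambda}}$ for $A\in\U_{\Lambda}$.
\end{lemma}

\begin{proof}
The terms of $\Phi$ commute, so the right-hand side is the limit of $\ee^{itU_{L}^{\Phi}}A\ee^{-itU_{L}^{\Phi}}$. These limits fix every $X_{x}$, and therefore every $K_{\Lambda}$. They thus define a strongly continuous group $\tau$ of automorphisms, whose generator extends $\delta^{\Phi}$.

If $K'$ is a finite partial sum of $K_{\Lambda}$, then $A'=\ee^{itK'}A\ee^{-itK'}$ is local and $\delta^{\Phi}(A')=i[K_{\Lambda},A']$. Letting $K'\rightarrow K_{\Lambda}$, we see that $\tau_{t}(A)$ lies in the domain of the closure of $\delta^{\Phi}$. The span of all such $\tau_{t}(A)$ is dense and $\tau$-invariant, hence a core for the generator.
\end{proof}

\begin{theorem}[Loss of bounded surface energies]\label{thm SD}\mbox{ }\newline
Let $J_{k}=4^{-5k/4}$ and $0<|t|\leq\pi/(8\Vert\Phi\Vert)$. Then $Z_{0}$ is not in the domain of the generator of the group $\theta\mapsto\tau_{-t}^{\Phi}\circ\tau_{\theta}^{\Psi}\circ\tau_{t}^{\Phi}$.
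\end{theorem}

\begin{proof}
Let $K\doteq K_{\{0\}}$. Since $Z_{0}$ anticommutes with $K$, $\tau_{t}^{\Phi}(Z_{0})=\ee^{2itK}Z_{0}$. Let $\chi$ be the product state with $\chi(X_{x})=1$ for all $x$. As $\tau^{\Psi}$ fixes $Z_{0}$, it suffices to show that
\begin{equation*}
f(\theta)\doteq\chi\big(\tau_{\theta}^{\Psi}(\tau_{t}^{\Phi}(Z_{0}))Z_{0}\big)=\chi\circ\tau_{\theta}^{\Psi}(\ee^{2itK})
\end{equation*}
is not differentiable at $\theta=0$. In the state $\chi\circ\tau_{\theta}^{\Psi}$, the $X_{x}$ are independent signs of mean $1-2r$, where $r\doteq\sin^{2}(h\theta)$. The random variable $Y\doteq\Vert\Phi\Vert-K$ takes values in $[0,2\Vert\Phi\Vert]$, and it vanishes when $\theta=0$. Since $|2tY|\leq\pi/2$,
\begin{equation*}
|f(\theta)-f(0)|\geq|\mathbb{E}\sin(2tY)|\geq\frac{4|t|}{\pi}\,\mathbb{E}Y=\frac{4|t|}{\pi}\sum_{k\geq1}(4^{k}+1)J_{k}\big(1-(1-2r)^{4^{k}+1}\big)\ .
\end{equation*}
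For $0<r\leq1/2$, the term with $1/r\leq4^{k}<4/r$ is at least $(1-\ee^{-2})(r/4)^{1/4}$. Thus $|f(\theta)-f(0)|\geq c|\theta|^{1/2}$ for some $c>0$ and all small $\theta$.
\end{proof}

\noindent If a dynamics is generated by local Hamiltonians with well-defined surface energies, its generator acts on $\U_{\{0\}}$ as the commutator with an element of $\U$. Theorem \ref{thm SD} excludes this for all small $t\neq0$. The next example decays faster than any power and works at every temperature.

\begin{theorem}[Non-conservation of the specific relative entropy]\label{thm SE}\mbox{ }\newline
Let $J_{k}=\exp(-2^{k})$, and let $\eta\in M_{\Psi}$ and $\nu\in M_{-\Psi}$ be the product equilibrium states. Then
\begin{equation*}
\lim_{L\rightarrow\infty}\frac{1}{|\Lambda_{L}|}S\big((\nu\circ\tau_{t}^{\Phi})_{\Lambda_{L}}\,|\,(\eta\circ\tau_{t}^{\Phi})_{\Lambda_{L}}\big)=\left\{\begin{array}{ll}2h\tanh h & \text{if }t=0,\\ 0 & \text{if }t\neq0.\end{array}\right.
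\end{equation*}
\end{theorem}

\begin{proof}
The case $t=0$ is a one-site computation. Let $t\neq0$ and $\Lambda=\Lambda_{L}$. In both $\eta$ and $\nu$, the $X_{x}$ with $x\notin\Lambda$ are independent uniform signs $\varsigma_{x}$, independent of $\U_{\Lambda}$. Let $K(\varsigma)\in\U_{\Lambda}$ be obtained from $K_{\Lambda}$ by substituting these signs. By Lemma \ref{lem comm}, the density matrix of $(\eta\circ\tau_{t}^{\Phi})_{\Lambda}$ is
\begin{equation*}
D=\mathbb{E}\big[\ee^{-itK(\varsigma)}D_{0}\,\ee^{itK(\varsigma)}\big]>0\ ,
\end{equation*}
where $D_{0}$ is that of $\eta_{\Lambda}$. The density matrix of $(\nu\circ\tau_{t}^{\Phi})_{\Lambda}$ is $X_{\Lambda}DX_{\Lambda}$.

Put $\xi_{y}\doteq\prod_{L<x\leq y}\varsigma_{x}$ for $y>L$, $\xi_{y}\doteq\prod_{y\leq x<-L}\varsigma_{x}$ for $y<-L$, and $\xi_{y}\doteq1$ for $y\in\Lambda$. The $\xi_{y}$, $y\notin\Lambda$, are again independent uniform signs. An interval $B=\{y-4^{j},\ldots,y\}$ meeting $\Lambda$ contributes $J_{j}\,\xi_{y-4^{j}}\,\xi_{y}\,X_{B\cap\Lambda}$ to $K(\varsigma)$.

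Choose $k\geq1$ with $3L\leq4^{k}\leq12L$, and fix $y\doteq4^{k}-L>L$. The sign $\xi_{y}$ occurs only for intervals with right endpoint $y$. Such an interval misses $\Lambda$ if $j<k$, and it contains $\Lambda$ if $j\geq k$. Therefore
\begin{equation*}
tK(\varsigma)=\xi_{y}\,\phi\,X_{\Lambda}+K'\ ,\qquad\phi\doteq t\sum_{j\geq k}J_{j}\,\xi_{y-4^{j}}\ ,
\end{equation*}
where $\phi$ and $K'$ do not depend on $\xi_{y}$, and $K'$ commutes with $X_{\Lambda}$. Averaging over $\xi_{y}$ gives
\begin{equation*}
D=\mathbb{E}\big[\cos^{2}\phi\ D'+\sin^{2}\phi\ X_{\Lambda}D'X_{\Lambda}\big]\ ,\qquad D'\doteq\ee^{-iK'}D_{0}\,\ee^{iK'}\ .
\end{equation*}
Since $\sum_{j>k}J_{j}\leq J_{k}/2$, we have $|t|J_{k}/2\leq|\phi|\leq3|t|J_{k}/2$. For large $L$, it follows that $\cos^{2}\phi\geq\sin^{2}\phi\geq\varepsilon\doteq(tJ_{k}/\pi)^{2}$. Hence
\begin{equation*}
D\geq\varepsilon\,\mathbb{E}[D'+X_{\Lambda}D'X_{\Lambda}]\geq\varepsilon\,X_{\Lambda}DX_{\Lambda}\ .
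\end{equation*}
By operator monotonicity of the logarithm, the relative entropy in the statement is at most $\ln(1/\varepsilon)\leq2\sqrt{12L}+2\ln(\pi/|t|)$.
\end{proof}

\section{Gibbsian States\label{sec G}}

\subsection{The Relative Pressure}

For $\omega\in E_{1}$ and $a\in\U^{\R}$, let
\begin{equation}
p_{L}(a|\omega)\doteq\frac{1}{|\Lambda_{L}|}\max_{\sigma\in E}\Big\{-\sum_{x\in\Lambda_{L}}\sigma(\alpha_{x}(a))-S(\sigma|\omega)\Big\}\ .\label{def p}
\end{equation}
The \emph{relative pressure} and its Legendre transform are
\begin{equation*}
p(a|\omega)\doteq\limsup_{L\rightarrow\infty}p_{L}(a|\omega)\ ,\qquad I(\rho|\omega)\doteq\sup_{a\in\U^{\R}}\{-\rho(a)-p(a|\omega)\}\ ,\quad\rho\in E_{1}\ .
\end{equation*}
Note that the box enters (\ref{def p}) only as a set of translations. Neither $\sigma$ nor $\omega$ is restricted to it.

The function $p(\cdot|\omega)$ is $1$-Lipschitz and $p(0|\omega)=0$. Taking $\sigma=\omega$ shows that $p(a|\omega)\geq-\omega(a)$. Hence $I(\rho|\omega)\geq0$ and $I(\omega|\omega)=0$.

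\begin{definition}[Gibbsian states and their potentials]\label{def G}\mbox{ }\newline
A state $\omega\in E_{1}$ is Gibbsian if there is $u\in\Q$ such that $p(a|\omega)=\PP(u+e_{a})$ for all $a\in\U^{\R}$. We call $u_{\omega}\doteq u$ its potential. The set of Gibbsian states is denoted by $\G$.
\end{definition}

\noindent The potential is unique, by the first part of the next lemma.

\begin{lemma}[Elementary properties of Gibbsian states]\label{lem G}\mbox{ }\newline
\emph{(i)} For $\omega\in\G$, one has $\PP(u_{\omega})=0$, $\omega\in M_{u_{\omega}}$ and
\begin{equation}
I(\rho|\omega)=u_{\omega}(\rho)-s(\rho)\ ,\qquad\rho\in E_{1}\ .\label{I formula}
\end{equation}
Thus $s\leq u_{\omega}$ on $E_{1}$, with equality exactly on $M_{u_{\omega}}$.\newline
\emph{(ii)} $\G$ is a Borel set and $\omega\mapsto u_{\omega}$ is a Borel map from $\G$ to $\Q$.
\end{lemma}

\begin{proof}
(i) Taking $a=0$ gives $\PP(u_{\omega})=0$. The functions $v=u_{\omega}+e_{a}$ are dense in $\Q$, so
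\begin{equation*}
I(\rho|\omega)=u_{\omega}(\rho)-\inf_{v\in\Q}\{\PP(v)+v(\rho)\}\ .
\end{equation*}
Now (\ref{I formula}) follows from (\ref{dual}). As $I(\omega|\omega)=0$, we get $\omega\in M_{u_{\omega}}$.

(ii) The expression maximized in (\ref{def p}) is jointly upper semi-continuous in $(\sigma,\omega)$, and $E$ is compact. So $p_{L}(a|\cdot)$ is upper semi-continuous and $p(a|\cdot)$ is Borel. Let $(a_{n})$ be dense in $\U^{\R}$. The graph of $\omega\mapsto u_{\omega}$ is the set of pairs $(\omega,u)$ with $p(a_{n}|\omega)=\PP(u+e_{a_{n}})$ for all $n$. It is thus a Borel subset of the Polish space $E_{1}\times\Q$, on which the first projection is injective. The claim follows from the Lusin--Souslin theorem \cite[Theorem 15.1]{Kechris}.
\end{proof}

\subsection{Equilibrium States as Gibbsian States}

The next theorem is the substitute for conjecture (R).

\begin{theorem}[Relative pressure of equilibrium states]\label{thm reg}\mbox{ }\newline
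Let $\Psi\in\Wd$. Every $\omega\in M_{\Psi}$ is Gibbsian, with $u_{\omega}=e_{\Psi}+\PP(e_{\Psi})$. Moreover, for $\rho\in E_{1}$,
\begin{equation}
I(\rho|\omega)=\lim_{L\rightarrow\infty}\frac{1}{|\Lambda_{L}|}\inf\{S(\sigma|\omega):\sigma\in E,\ \sigma_{\Lambda_{L}}=\rho_{\Lambda_{L}}\}\ .\label{I extension}
\end{equation}
\end{theorem}

\begin{proof}
Let $a\in\U_{\Lambda_{R}}$ be self-adjoint. Define an interaction $\Theta$ by $\Theta_{\Lambda_{R}+x}\doteq\alpha_{x}(a)$, all other terms being zero. Then $e_{\Theta}=e_{a}$, and $U_{L}^{\Theta}$ differs from $\sum_{x\in\Lambda_{L}}\alpha_{x}(a)$ by $o(|\Lambda_{L}|)$ in norm.

In (\ref{def p}), maximize first at fixed $\varrho=\sigma_{\Lambda_{L}}$. Proposition \ref{prop Gibbs} and the Gibbs variational principle for matrices give
\begin{align*}
|\Lambda_{L}|\,p_{L}(a|\omega)&=\max_{\varrho}\{-\varrho(U_{L}^{\Theta})-S(\varrho|g_{L}^{\Psi})\}+o(|\Lambda_{L}|)\\
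&=\ln\Tr\,\ee^{-U_{L}^{\Psi+\Theta}}-\ln\Tr\,\ee^{-U_{L}^{\Psi}}+o(|\Lambda_{L}|)\ .
\end{align*}
By (\ref{limits}), $p(a|\omega)=\PP(e_{\Psi}+e_{a})-\PP(e_{\Psi})$. Both sides are Lipschitz in $a$, so this extends to $\U^{\R}$ and proves the first assertion.

By (\ref{limits}) again, $S(\rho_{\Lambda_{L}}|g_{L}^{\Psi})/|\Lambda_{L}|$ converges to $e_{\Psi}(\rho)-s(\rho)+\PP(e_{\Psi})$. Equation (\ref{I extension}) now follows from Proposition \ref{prop Gibbs} and (\ref{I formula}).
\end{proof}

\noindent For probability measures, the infimum in (\ref{I extension}) equals the relative entropy of the two marginals, because one can keep the conditional law of the exterior. There is no such construction for quantum states, which leaves room for the failure of (R).

\subsection{Covariance}

The next theorem is the substitute for conjectures (SE) and (SD).

\begin{theorem}[Conservation of entropy and covariance of potentials]\label{thm cov}\mbox{ }\newline
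Let $\gamma$ be a covariant automorphism, and let $\rho,\omega\in E_{1}$.\newline
\emph{(i)} $I(\rho\circ\gamma|\omega\circ\gamma)=I(\rho|\omega)$.\newline
\emph{(ii)} $s(\rho\circ\gamma)=s(\rho)$. Consequently, $\PP(\gamma u)=\PP(u)$ for all $u\in\Q$.\newline
\emph{(iii)} If $\omega\in\G$, then $\omega\circ\gamma\in\G$ and $u_{\omega\circ\gamma}=\gamma^{-1}u_{\omega}$.
\end{theorem}

\begin{proof}
In the definition of $p_{L}(a|\omega\circ\gamma)$, replace $\sigma$ by $\sigma\circ\gamma$. By Lemma \ref{lem S}, and since $\gamma$ commutes with translations,
\begin{equation}
p(a|\omega\circ\gamma)=p(\gamma(a)|\omega)\ .\label{p cov}
\end{equation}
As $\gamma$ maps $\U^{\R}$ onto itself, (i) follows.

Theorem \ref{thm reg} for $\Psi=0$ gives $I(\rho|\tr)=\ln q-s(\rho)$. The tracial state is unique, so $\tr\circ\gamma=\tr$. Thus (ii) is the case $\omega=\tr$ of (i).

For $\omega\in\G$, (\ref{p cov}) and (ii) give $p(a|\omega\circ\gamma)=\PP(u_{\omega}+\gamma e_{a})=\PP(\gamma^{-1}u_{\omega}+e_{a})$, which is (iii).
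\end{proof}

\noindent In particular, \emph{every} $\Phi\in\Wd$ conserves the specific entropy, which answers the question of \cite{JPS}. For the states of Theorem \ref{thm SE}, $I$ keeps the value $2h\tanh h$ at all times.

\section{Main Results: Stationary States and Approach to Equilibrium\label{sec main}}

Fix a covariant dynamics $\tau$, which need not come from an interaction, and write $\rho_{t}\doteq\rho\circ\tau_{t}$. The maps $\tau_{t}$ form a strongly continuous group of isometries of $\Q$. We use two closed invariant subspaces:
\begin{align*}
\Qc&\doteq\{u\in\Q:\tau_{t}u=u\text{ for all }t\in\R\}\ ,\\
\Qap&\doteq\{u\in\Q:\{\tau_{t}u:t\in\R\}\text{ is relatively compact}\}\supseteq\Qc\ .
\end{align*}
Their elements are the \emph{constants of motion} and the \emph{almost periodic} densities. A \emph{dynamical symmetry} is an element $c\in\Q+i\Q$ with $\tau_{t}c=\ee^{i\lambda t}c$ for some real $\lambda\neq0$. By a standard result on bounded groups \cite[Section V.2]{EN}, $\Qap$ is the closed span of $\Qc$ and of the real and imaginary parts of dynamical symmetries.

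\subsection{Stationary States}

By Theorem \ref{thm cov} (iii), a stationary Gibbsian state has its potential in $\Qc$. For equilibrium states of interactions this gives a quantum version of Noether's theorem, which contains $(\ast)$.

\begin{theorem}[Stationary equilibrium states]\label{thm stat}\mbox{ }\newline
For $\Psi\in\Wd$, the following are equivalent:\newline
\emph{(i)} $M_{\Psi}$ contains a $\tau$-stationary state.\newline
\emph{(ii)} $e_{\Psi}\in\Qc$.\newline
\emph{(iii)} $M_{\Psi}$ is invariant under $\tau$.\newline
\emph{(iv)} The groups $\tau$ and $\tau^{\Psi}$ commute.
\end{theorem}

\begin{proof}
Let $\omega\in M_{\Psi}$ be stationary. By Theorems \ref{thm reg} and \ref{thm cov} (iii), $u_{\omega}=e_{\Psi}+\PP(e_{\Psi})$ is fixed by $\tau$. So (i) implies (ii). By conservation of entropy, (ii) implies (iii). If (iii) holds, any limit point of the time averages of an element of $M_{\Psi}$ is stationary and lies in $M_{\Psi}$, which gives (i).

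By Theorem \ref{thm KMS}, (iv) implies (iii). Finally, a stationary $\omega\in M_{\Psi}$ is a KMS state for both $\tau^{\Psi}$ and $\tau_{-t}\circ\tau^{\Psi}\circ\tau_{t}$. In the cyclic representation of $\omega$, both groups are given by the modular group with reversed time \cite[Theorem 5.3.10]{BR2}. This representation is faithful because $\U$ is simple. So the two groups coincide, and (i) implies (iv).
\end{proof}

\begin{remark}[Precessing spins]\label{precession}\mbox{ }\newline
Let $q=2$, let $\tau$ be generated by the on-site terms $Z_{x}$, and let $\omega$ be the equilibrium state of the on-site terms $X_{x}$. The states $\omega_{t}$ form a circle of product equilibrium states whose potentials are not all equal. Their uniform mixture is stationary, but it belongs to no $M_{\Psi}$ with $\Psi\in\Wd$. Otherwise the closed face $M_{\Psi}$ would contain the whole circle, and Theorem \ref{thm reg} would give all its points the same potential.
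\end{remark}

In this example the potentials of the ergodic components are periodic in time. We now show that almost periodic motion is the only possibility.

\begin{theorem}[Fiberwise Gibbsian stationary states]\label{thm fiber}\mbox{ }\newline
\emph{(i)} Let $m$ be a Borel probability measure on $E_{1}$ that is invariant under the flow $\rho\mapsto\rho_{t}$. Then $u_{\nu}\in\Qap$ for $m$-almost every $\nu\in\G$.\newline
\emph{(ii)} Let $\omega\in E_{1}$ be stationary. Then $\mu_{\omega}$-almost every Gibbsian state $\hat{\omega}$ has an almost periodic potential, and maximizes $s$ among the states that agree with $\hat{\omega}$ on $\Qap$.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem G} (ii), the image of the restriction of $m$ to $\G$ under $\nu\mapsto u_{\nu}$ is a finite Borel measure $\kappa$ on $\Q$. It is $\tau$-invariant by Theorem \ref{thm cov} (iii). Since $\Q$ is separable, $\kappa$ is carried by its support.

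Let $u$ be in this support and $\varepsilon>0$. Each $\tau_{t}$ is an isometry preserving $\kappa$, so the open balls of radius $\varepsilon$ centered at the points $\tau_{t}u$ all have the same positive mass. Only boundedly many of them can be pairwise disjoint. Hence the orbit of $u$ is totally bounded, i.e., $u\in\Qap$.

(ii) The map $\rho\mapsto\rho_{t}$ is an affine homeomorphism of $E_{1}$ fixing $\omega$. By uniqueness of the ergodic decomposition it preserves $\mu_{\omega}$, so (i) applies. If $u_{\hat{\omega}}\in\Qap$ and $\rho$ agrees with $\hat{\omega}$ on $\Qap$, then $s(\rho)\leq u_{\hat{\omega}}(\rho)=u_{\hat{\omega}}(\hat{\omega})=s(\hat{\omega})$, by Lemma \ref{lem G} (i).
\end{proof}

\noindent The proof uses that the same isometry acts in every fiber. It does not extend to mean-field dynamics, which depends on the fiber \cite{BPM}.

\subsection{Dynamical Steady States}

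Fix an initial state $\omega\in E_{1}$. A \emph{limit law} of $\omega$ is a weak limit $m$ of the probability measures
\begin{equation*}
\frac{1}{T_{n}}\int_{0}^{T_{n}}\delta_{\omega_{t}}\,\dd t
\end{equation*}
on $E_{1}$, for some sequence $T_{n}\rightarrow\infty$. It is invariant under the flow and carried by the closure of the trajectory. By compactness, the \emph{dynamical steady states} are exactly the barycenters $\omega_{+}$ of limit laws. If $m$ is carried by ergodic states, then $m=\mu_{\omega_{+}}$.

Every $\omega_{+}$ is stationary and agrees with $\omega$ on $\Qc$. By Theorem \ref{thm cov} (ii) and upper semi-continuity, $s\geq s(\omega)$ on the closure of the trajectory. With (\ref{bary}) this gives
\begin{equation}
s(\omega_{+})\geq s(\omega)\ .\label{increase}
\end{equation}
Let $s_{\mathrm{c}}(\omega)$ and $s_{\mathrm{ap}}(\omega)$ be the maxima of $s$ over the states in $E_{1}$ that agree with $\omega$ on $\Qc$ and on $\Qap$, respectively. They are attained, by upper semi-continuity.

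\begin{theorem}[Generalized Gibbs ensemble]\label{thm GGE}\mbox{ }\newline
Let $\omega_{+}$ be a Gibbsian dynamical steady state of $\omega$.\newline
\emph{(i)} $u_{\omega_{+}}\in\Qc$ and $s(\omega_{+})=s_{\mathrm{c}}(\omega)$.\newline
\emph{(ii)} $s(\omega_{+})-s(\omega)=I(\omega|\omega_{+})$. This is strictly positive unless $\omega\in M_{u_{\omega_{+}}}$.\newline
\emph{(iii)} For all $\nu\in\G$ with $u_{\nu}\in\Qc$, $I(\omega|\nu)=I(\omega|\omega_{+})+I(\omega_{+}|\nu)$.\newline
\emph{(iv)} Suppose that $\omega_{+}\in M_{\Psi_{+}}$ with $\Psi_{+}\in\Wd$. Then $M_{\Psi_{+}}$ contains every Gibbsian dynamical steady state of $\omega$. It is also the set of minimizers of $I(\omega|\cdot)$ over
\begin{equation*}
\bigcup\,\{M_{\Psi}:\Psi\in\Wd,\ e_{\Psi}\in\Qc\}\ .
\end{equation*}
\end{theorem}

\begin{proof}
Write $u\doteq u_{\omega_{+}}$. Since $\omega_{+}$ is stationary, $u\in\Qc$. For any $\rho$ that agrees with $\omega$ on $\Qc$,
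\begin{equation}
s(\rho)\leq u(\rho)=u(\omega)=u(\omega_{+})=s(\omega_{+})\ .\label{chain}
\end{equation}
This proves (i). Together with (\ref{I formula}) it also proves (ii). For (iii), use $u_{\nu}(\omega)=u_{\nu}(\omega_{+})$ to write
\begin{equation*}
I(\omega|\nu)=\big(s(\omega_{+})-s(\omega)\big)+\big(u_{\nu}(\omega_{+})-s(\omega_{+})\big)\ .
\end{equation*}

(iv) Another Gibbsian dynamical steady state $\rho$ has entropy $s_{\mathrm{c}}(\omega)$, by (i). It thus gives equality in (\ref{chain}), so $\rho\in M_{u}=M_{\Psi_{+}}$.

Now let $\nu\in M_{\Psi}$ with $\Psi\in\Wd$ and $e_{\Psi}\in\Qc$. By (iii), $\nu$ is a minimizer iff $I(\omega_{+}|\nu)=0$, that is, iff $\omega_{+}\in M_{\Psi}$. In this case Theorem \ref{thm reg} gives $u_{\nu}=u$, whence $\nu\in M_{\Psi_{+}}$. Conversely, every $\nu\in M_{\Psi_{+}}$ has potential $u$, so $I(\omega_{+}|\nu)=0$.
\end{proof}

\noindent Assertion (iv) is the dynamical Gibbs variational principle of \cite{JPS}, with $I$ in place of the specific relative entropy and with no regularity assumption. For regular pairs in the sense of \cite{JPS}, the two quantities coincide, by Theorem \ref{thm reg}.

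Besides the increase of entropy, \cite{JPS} considers a second signature of irreversibility: the increase of the energy of the interaction that defines the initial state. It can be characterized without any hypothesis on $\omega_{+}$.

\begin{corollary}[Increase of the initial energy]\label{cor energy}\mbox{ }\newline
Let $\omega\in M_{\Psi}$ with $\Psi\in\Wd$, and let $\omega_{+}$ be any dynamical steady state of $\omega$. Then $e_{\Psi}(\omega_{+})>e_{\Psi}(\omega)$ iff $e_{\Psi}\notin\Qc$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm reg} and (\ref{I formula}),
\begin{equation*}
e_{\Psi}(\omega_{+})-e_{\Psi}(\omega)=I(\omega_{+}|\omega)+\big(s(\omega_{+})-s(\omega)\big)\ .
\end{equation*}
Both terms on the right are non-negative, see (\ref{increase}). If the left-hand side vanishes, then $\omega_{+}\in M_{\Psi}$, and $e_{\Psi}\in\Qc$ by Theorem \ref{thm stat}. Conversely, it vanishes whenever $e_{\Psi}\in\Qc$.
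\end{proof}

\subsection{Time-Dependent Ensembles}

We now drop the assumption that $\omega_{+}$ is Gibbsian and look at the limit law itself. Let $\omega^{\ast}\in E_{1}$ be any state that agrees with $\omega$ on $\Qap$ and has entropy $s_{\mathrm{ap}}(\omega)$. The trajectory $t\mapsto\omega_{t}^{\ast}$ is the \emph{time-dependent generalized Gibbs ensemble} of $\omega$.

\begin{theorem}[Time-dependent generalized Gibbs ensemble]\label{thm tGGE}\mbox{ }\newline
Let $m$ be a limit law of $\omega$ along $(T_{n})$, with barycenter $\omega_{+}$.\newline
\emph{(i)} Every $\nu$ in the closure of the trajectory of $\omega$ satisfies $s(\omega)\leq s(\nu)\leq s_{\mathrm{ap}}(\omega)$.\newline
\emph{(ii)} $s(\nu)=s_{\mathrm{ap}}(\omega)$ for $m$-almost every $\nu\in\G$. Consequently,
\begin{equation}
m(\G)\big(s_{\mathrm{ap}}(\omega)-s(\omega)\big)\leq s(\omega_{+})-s(\omega)\leq s_{\mathrm{ap}}(\omega)-s(\omega)\ .\label{Ruelle bound}
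\end{equation}
\emph{(iii)} If $m(\G)>0$, then $\omega^{\ast}\in M_{u}$ for some $u\in\Qap$.\newline
\emph{(iv)} If $m$-almost every $\nu$ is Gibbsian with $M_{u_{\nu}}=\{\nu\}$, then
\begin{equation*}
\lim_{n\rightarrow\infty}\frac{1}{T_{n}}\int_{0}^{T_{n}}|\omega_{t}(A)-\omega_{t}^{\ast}(A)|\,\dd t=0\ ,\qquad A\in\U\ .
\end{equation*}
\end{theorem}

\begin{proof}
(i) The lower bound was noted before (\ref{increase}). Let $\omega_{t_{k}}\rightarrow\nu$, and let $\rho$ be a limit point of $(\nu_{-t_{k}})$. For $c\in\Qap$, the functions $\tau_{t}c$ form a relatively compact, hence equicontinuous, family on $E_{1}$. Therefore
\begin{equation*}
c(\nu_{-t_{k}})-c(\omega)=(\tau_{-t_{k}}c)(\nu)-(\tau_{-t_{k}}c)(\omega_{t_{k}})\rightarrow0\ .
\end{equation*}
So $\rho$ agrees with $\omega$ on $\Qap$. By conservation of entropy and upper semi-continuity, $s(\nu)\leq s(\rho)\leq s_{\mathrm{ap}}(\omega)$.

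(ii) Let $\tilde{m}$ be any limit, along a subsequence of $(T_{n})$, of the time averages of the point masses at $(\omega_{t},\omega_{t}^{\ast})$. Its first marginal is $m$. Each pair $(\nu,\nu^{\ast})$ in its support is the limit of $(\omega_{t_{k}},\omega_{t_{k}}^{\ast})$ for some times $t_{k}$. Since $\Qap$ is invariant, $\omega_{t}$ and $\omega_{t}^{\ast}$ agree on $\Qap$ for all $t$, and so do $\nu$ and $\nu^{\ast}$. Moreover, $s(\nu^{\ast})\geq s(\omega^{\ast})=s_{\mathrm{ap}}(\omega)$.

By Theorem \ref{thm fiber} (i), $u_{\nu}\in\Qap$ for $\tilde{m}$-almost every pair with $\nu\in\G$. For such a pair, Lemma \ref{lem G} (i) and Assertion (i) give
\begin{equation}
s_{\mathrm{ap}}(\omega)\leq s(\nu^{\ast})\leq u_{\nu}(\nu^{\ast})=u_{\nu}(\nu)=s(\nu)\leq s_{\mathrm{ap}}(\omega)\ .\label{sandwich}
\end{equation}
Equality thus holds throughout. Integrating with (\ref{bary}) yields (\ref{Ruelle bound}).

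(iii) Take a pair satisfying (\ref{sandwich}). Along a subsequence, $\tau_{t_{k}}u_{\nu}$ converges in norm to some $u\in\Qap$. Then $\PP(u)=0$ by Theorem \ref{thm cov} (ii), and
\begin{equation*}
u(\omega^{\ast})=\lim_{k}u_{\nu}(\omega_{t_{k}}^{\ast})=u_{\nu}(\nu^{\ast})=s(\omega^{\ast})\ .
\end{equation*}
Hence $\omega^{\ast}\in M_{u}$.

(iv) By (\ref{sandwich}), $\nu^{\ast}\in M_{u_{\nu}}$, so that $\nu^{\ast}=\nu$ for $\tilde{m}$-almost every pair. The continuous function $|\nu(A)-\nu^{\ast}(A)|$ therefore has integral zero for every subsequential limit $\tilde{m}$.
\end{proof}

\noindent Suppose that locality is restored during a positive fraction of the time, in the sense that $m(\G)>0$. By (\ref{Ruelle bound}), the entropy then increases strictly, except when the initial state already maximizes it under the constraints $\Qap$.

\subsection{Non-Integrable Models}

Let $\tau=\tau^{\Phi}$ for a finite-range interaction $\Phi$, normalized so that its terms have zero trace. For $a\in\U_{0}$ and large $N$, let $a^{(N)}$ be the sum of all translates of $a$ on the torus $(\mathbb{Z}/N\mathbb{Z})^{d}$. The periodic Hamiltonian is $H_{N}\doteq\mathfrak{e}_{\Phi}^{(N)}$. For $a,b\in\U_{0}$ and large $N$,
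\begin{equation}
(\delta^{\Phi}(a))^{(N)}=i[H_{N},a^{(N)}]\ ,\qquad[a^{(N)},b^{(N)}]=\Big(\sum_{x}[a,\alpha_{x}(b)]\Big)^{(N)}\ .\label{brackets}
\end{equation}
Results on the absence of local conserved quantities, starting with \cite{Shiraishi}, are formulated on tori. The following lemma transfers them to densities.

\begin{lemma}[Vanishing densities]\label{lem torus}\mbox{ }\newline
Let $R\geq1$, $b\in\U_{\Lambda_{R}}$ and $N>4R$. Then $e_{b}=0$ iff $b^{(N)}=0$.
\end{lemma}

\begin{proof}
Choose a $\tr$-orthonormal basis of self-adjoint $q\times q$ matrices containing the identity, and call its finite tensor products words. Let $w$ run over a set of words in $\U_{\Lambda_{R}}$ containing one representative of each translation class. There are coefficients $b_{w}$ such that $e_{b}=\sum_{w}b_{w}e_{w}$ and $b^{(N)}=\sum_{w}b_{w}w^{(N)}$. It suffices to show that both families are linearly independent.

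The $w^{(N)}$ are non-zero and mutually orthogonal, because distinct classes remain distinct on the torus when $N>4R$.

The state $\tr$ vanishes on all words except the identity. Given another word $w$, tile $\mathbb{Z}^{d}$ by translates of $\Lambda_{3R}$. In each tile take the state whose density with respect to $\tr$ is the corresponding translate of $\mathbf{1}+\varepsilon w$, with $\varepsilon>0$ small. Average the product of these states over translations. The result $\rho\in E_{1}$ satisfies $e_{w}(\rho)=\varepsilon/|\Lambda_{3R}|$, and $e_{w'}(\rho)=0$ for $w'\notin\{\mathbf{1},w\}$. So the $e_{w}$ are linearly independent.
\end{proof}

\begin{theorem}[Stationary states of non-integrable models]\label{thm NI}\mbox{ }\newline
Assume that, for each $a\in\U_{0}$ and all large $N$, $[H_{N},a^{(N)}]=0$ implies that $a^{(N)}$ is a linear combination of $\mathbf{1}$ and $H_{N}$. Assume also that $\Tr\,H_{N}^{3}\neq0$ for all large $N$. Let $m$ be a probability measure on $E_{1}$ that is invariant under the flow. Then, outside an $m$-null set, every equilibrium state of a finite-range interaction belongs to $M_{\beta\Phi}$ for some $\beta\in\R$.
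\end{theorem}

\begin{proof}
By Theorem \ref{thm reg}, such a state is Gibbsian, and its potential lies in one of the finite-dimensional spaces $\Q_{R}\doteq\{e_{a}:a\in\U_{\Lambda_{R}}\cap\U^{\R}\}$, $R\in\mathbb{N}$. Let $\kappa$ be the invariant measure on $\Q$ from the proof of Theorem \ref{thm fiber}. It suffices to prove that $\kappa$-almost every $u\in\Q_{R}$ has the form $\beta e_{\Phi}+\mathrm{const}$.

Let $C$ be the set of $u\in\Q_{R}$ for which $\{t\in\R:\tau_{t}u\in\Q_{R}\}$ has Lebesgue measure zero. Every orbit spends zero time in $C$. By invariance and Fubini's theorem, $\kappa(C)=0$.

Take $u\in\Q_{R}\backslash C$. The map $t\mapsto\tau_{t}u$ is real analytic, since local elements are analytic for $\tau^{\Phi}$. Its image in $\Q/\Q_{R}$ vanishes on a set of positive measure, and hence everywhere. The complex span of the orbit is thus a finite-dimensional invariant space on which $\tau$ is bounded. So $u$ is a finite sum of functions $e_{a}$ with $a\in\U_{\Lambda_{R}}$ and $\tau_{t}e_{a}=\ee^{i\lambda t}e_{a}$, $\lambda\in\R$.

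Fix one such term and put $A\doteq a^{(N)}$, with $N$ large. Differentiating at $t=0$ and using Lemma \ref{lem torus} and (\ref{brackets}), we get $[H_{N},A]=\lambda A$. If $\lambda=0$, the hypothesis and Lemma \ref{lem torus} show that $e_{a}$ is a linear combination of $1$ and $e_{\Phi}$.

Suppose that $\lambda\neq0$ and $A\neq0$. Then $[A,A^{\ast}]$ is traceless, commutes with $H_{N}$, and comes from a local element by (\ref{brackets}). Hence $[A,A^{\ast}]=\zeta H_{N}$ for some scalar $\zeta$, and
\begin{equation*}
\zeta\,\Tr\,H_{N}^{2}=\Tr\big([H_{N},A]A^{\ast}\big)=\lambda\,\Tr\,AA^{\ast}\neq0\ .
\end{equation*}
The matrices $2H_{N}/\lambda$, $A$ and $2A^{\ast}/(\zeta\lambda)$ therefore form an $\mathfrak{sl}_{2}$-triple. It follows that the spectrum of $H_{N}$, with multiplicities, is symmetric about zero. This contradicts $\Tr\,H_{N}^{3}\neq0$. So $A=0$ whenever $\lambda\neq0$, and then $e_{a}=0$ by Lemma \ref{lem torus}. Summing the terms and taking real parts completes the proof.
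\end{proof}

Consider finally the Ising chain in a tilted field,
\begin{equation*}
H_{N}=\sum_{x\in\mathbb{Z}/N\mathbb{Z}}\big(JZ_{x}Z_{x+1}+h_{1}X_{x}+h_{3}Z_{x}\big)\ ,\qquad Jh_{1}h_{3}\neq0\ .
\end{equation*}
Chiba \cite{Chiba} proved that an operator which commutes with $H_{N}$, and is a sum of terms supported on at most $N/2$ consecutive sites, is a linear combination of $\mathbf{1}$ and $H_{N}$.

\begin{corollary}[Ising chain in a tilted field]\label{cor Ising}\mbox{ }\newline
Let $\Phi$ be the interaction of this chain, and let $\omega\in E_{1}$ be $\tau^{\Phi}$-stationary. Suppose that almost every ergodic component of $\omega$ is an equilibrium state of a finite-range interaction, which may depend on the component. Then $\omega$ is a mixture of thermal states of $\Phi$.
\end{corollary}

\begin{proof}
For $N\geq4$, $\Tr\,H_{N}^{3}=6N2^{N}Jh_{3}^{2}\neq0$. Together with Chiba's theorem, this allows us to apply Theorem \ref{thm NI} to $m=\mu_{\omega}$.
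\end{proof}

\begin{thebibliography}{99}

\bibitem{Rigol} M. Rigol, V. Dunjko, V. Yurovsky and M. Olshanii, Relaxation in a completely integrable many-body quantum system, \textit{Phys. Rev. Lett.} \textbf{98} (2007) 050405.

\bibitem{Ruelle} D. Ruelle, States of classical statistical mechanics, \textit{J. Math. Phys.} \textbf{8} (1967) 1657--1668.

\bibitem{LR} O. E. Lanford and D. W. Robinson, Statistical mechanics of quantum spin systems. III, \textit{Commun. Math. Phys.} \textbf{9} (1968) 327--338.

\bibitem{GS} B. M. Gurevich and Yu. M. Suhov, Stationary solutions of the Bogoliubov hierarchy equations in classical statistical mechanics. 1, \textit{Commun. Math. Phys.} \textbf{49} (1976) 63--96.

\bibitem{Doyon} B. Doyon, Thermalization and pseudolocality in extended quantum systems, \textit{Commun. Math. Phys.} \textbf{351} (2017) 155--200.

\bibitem{MBJ} M. Medenjak, B. Bu\v{c}a and D. Jaksch, Isolated Heisenberg magnet as a quantum time crystal, \textit{Phys. Rev. B} \textbf{102} (2020) 041117.

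\bibitem{Buca} B. Bu\v{c}a, Unified theory of local quantum many-body dynamics: Eigenoperator thermalization theorems, \textit{Phys. Rev. X} \textbf{13} (2023) 031013.

\bibitem{JPT} V. Jak\v{s}i\'{c}, C.-A. Pillet and C. Tauber, Approach to equilibrium in translation-invariant quantum systems: Some structural results, \textit{Ann. Henri Poincar\'{e}} \textbf{25} (2024) 715--749.

\bibitem{JPS} V. Jak\v{s}i\'{c}, C.-A. Pillet and A. Szczepanek, Approach to Equilibrium in Translation-Invariant Quantum Systems: Structural Results II, \textit{arXiv:2610.21475} (2026).

\bibitem{JPS2} V. Jak\v{s}i\'{c}, C.-A. Pillet and A. Szczepanek, Dynamical Conservation Laws in Quantum Spin Systems, \textit{arXiv:2610.21489} (2026).

\bibitem{Pettinari} L. Pettinari, A Finite-Range, Translation-Invariant Counterexample to Weak Gibbsianity, \textit{arXiv:2610.41871} (2026).

\bibitem{Wesle} M. Wesle, A Counterexample to the Weak Gibbs and Regularity Conjectures, \textit{arXiv:2611.06617} (2026).

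\bibitem{BPM} J.-B. Bru, W. de Siqueira Pedra and R. S. Yamaguti Miada, On the Equivalence of the KMS Condition and the Variational Principle for Quantum Lattice Systems with Mean-Field Interactions, arXiv preprint (March 2021).

\bibitem{PRV} D. Petz, G. A. Raggio and A. Verbeure, Asymptotics of Varadhan-type and the Gibbs variational principle, \textit{Commun. Math. Phys.} \textbf{121} (1989) 271--282.

\bibitem{HP} F. Hiai and D. Petz, Entropy densities for Gibbs states of quantum spin systems, \textit{Rev. Math. Phys.} \textbf{5} (1993) 693--712.

\bibitem{NS} S. Neshveyev and E. St{\o}rmer, \textit{Dynamical Entropy in Operator Algebras}, Springer, 2006.

\bibitem{AI} H. Araki and P. D. F. Ion, On the equivalence of KMS and Gibbs conditions for states of quantum lattice systems, \textit{Commun. Math. Phys.} \textbf{35} (1974) 1--12.

\bibitem{BR1} O. Bratteli and D. W. Robinson, \textit{Operator Algebras and Quantum Statistical Mechanics, Vol. I}, 2nd ed., Springer, 1987.

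\bibitem{BR2} O. Bratteli and D. W. Robinson, \textit{Operator Algebras and Quantum Statistical Mechanics, Vol. II}, 2nd ed., Springer, 1997.

\bibitem{ArakiRE} H. Araki, Relative entropy for states of von Neumann algebras II, \textit{Publ. RIMS} \textbf{13} (1977) 173--192.

\bibitem{OP} M. Ohya and D. Petz, \textit{Quantum Entropy and Its Use}, Springer, 1993.

\bibitem{Israel} R. B. Israel, \textit{Convexity in the Theory of Lattice Gases}, Princeton Univ. Press, 1979.

\bibitem{Araki} H. Araki, On the equivalence of the KMS condition and the variational principle for quantum lattice systems, \textit{Commun. Math. Phys.} \textbf{38} (1974) 1--10.

\bibitem{AM} H. Araki and H. Moriya, Equilibrium statistical mechanics of Fermion lattice systems, \textit{Rev. Math. Phys.} \textbf{15} (2003) 93--198.

\bibitem{DJP} J. Derezi\'{n}ski, V. Jak\v{s}i\'{c} and C.-A. Pillet, Perturbation theory of $W^{\ast}$-dynamics, Liouvilleans and KMS-states, \textit{Rev. Math. Phys.} \textbf{15} (2003) 447--489.

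\bibitem{Kechris} A. S. Kechris, \textit{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{EN} K.-J. Engel and R. Nagel, \textit{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{Shiraishi} N. Shiraishi, Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field, \textit{Europhys. Lett.} \textbf{128} (2019) 17002.

\bibitem{Chiba} Y. Chiba, Proof of absence of local conserved quantities in the mixed-field Ising chain, \textit{Phys. Rev. B} \textbf{109} (2024) 035123.

\end{thebibliography}

\end{document}
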